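\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\uh}{u_{\mathsf h}}
\newcommand{\G}{\mathcal G}
\newcommand{\Err}{\mathcal E}
\newcommand{\trip}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\adj}{adj}

\title[Sharp rates and stable fluctuations for the Stokes equations]{Sharp rates and stable fluctuations for the Stokes equations in randomly perforated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

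\begin{abstract}
We study the Stokes equations in a smooth bounded domain of $\R^d$, $d\ge3$, perforated by balls of critical size with Poisson centres and i.i.d.\ unbounded radii. Giunti and H\"ofer proved almost sure convergence to the Brinkman equations when the radii have a moment of order $d-2+\beta$, $\beta>0$. We find the sharp almost sure $L^2$-rate for every $\beta\ge0$. Below a critical value of $\beta$ this rate is equivalent to the moment condition. We also determine the order of the mean square error for every law of the radii with finite $(d-2)$-moment. Finally, we show that the fluctuations around the Brinkman solution are driven by a Gaussian or a stable noise, according to the tail of the radii, exactly when they dominate the volume fraction of the holes. This is always the case for $d\le5$. The holes may overlap each other and the boundary.
\end{abstract}

\maketitle
\tableofcontents

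\section{Introduction}

We are concerned with the Stokes system
\begin{equation}\label{stokes}
-\Delta u_\eps+\nabla p_\eps=f,\quad \nabla\cdot u_\eps=0\quad\text{in }D^\eps,\qquad u_\eps=0\quad\text{on }\partial D^\eps,
\end{equation}
where $D\subset\R^d$ is bounded, $d\ge3$, and
\begin{equation}\label{holes}
D^\eps=D\setminus\overline{H^\eps},\qquad H^\eps=\bigcup_{z_i\in\Phi\cap\frac1\eps D}B\big(\eps z_i,\eps^{\frac d{d-2}}\rho_i\big).
\end{equation}
Here $\Phi$ is a Poisson process of intensity $\lambda>0$, marked by i.i.d.\ radii $\rho_i>0$, and $\langle\cdot\rangle$ will denote the mean over the radii. Giunti and H\"ofer \cite{GH} proved that if
\begin{equation}\label{moment}
\langle\rho^{d-2+\beta}\rangle<\infty
\end{equation}
for some $\beta>0$, then almost surely $u_\eps$ converges weakly in $H^1_0(D)$ to the solution of the Brinkman system
\begin{equation}\label{brinkman}
-\Delta\uh+\mu\uh+\nabla p_{\mathsf h}=f,\quad\nabla\cdot\uh=0\quad\text{in }D,\qquad\uh=0\quad\text{on }\partial D,
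\end{equation}
with $\mu=C_d\lambda\langle\rho^{d-2}\rangle$ and $C_d=\frac{d(d-2)}{d-1}|\mathbb S^{d-1}|$.

In \cite{GH} the exponent $\beta$ serves to control the geometry of the holes, and there is no error estimate. We show that $\beta$ is exactly what governs the speed of convergence, and we identify the limit law of the error. For $d=3$, $D$ smooth, $f$ bounded and $\uh\neq0$, our results include the following.
\begin{itemize}
\item For $0\le\beta<1$, we have $\|u_\eps-\uh\|_{L^2}=o(\eps^{3\beta/(1+\beta)})$ almost surely \emph{if and only if} \eqref{moment} holds. If $\langle\rho^2\rangle<\infty$, the exact almost sure rate is $(\eps^3\log|\log\eps|)^{1/2}$.
\item For every law with $\langle\rho\rangle<\infty$,
\[
\E\|u_\eps-\uh\|_{L^2}^2\asymp\eps^{-3}\big\langle(\eps^3\rho\wedge1)^2\big\rangle+\big\langle\rho\1_{\rho>\eps^{-3}}\big\rangle^2 .
\]
\item If $\rho$ lies in the domain of attraction of an $\alpha$-stable law, $1<\alpha\le2$, the rescaled error converges in law in $L^2(D)$. The limit solves the Brinkman system with force $-6\pi\uh\mathcal Z_\alpha$, where $\mathcal Z_\alpha$ is an $\alpha$-stable white noise.
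\end{itemize}
The statements for all $d\ge3$ are in Section \ref{s.setting}.

The difficulty comes from the overlaps. For heavy-tailed radii the error is produced by the largest holes, and each of these may be cut by a great many smaller ones. A qualitative proof can discard such clusters, because their total capacity vanishes in the limit. Here we have to keep the exact drag of the large balls and remove only the small ones attached to them, and we have to do so within the class of divergence-free fields.

\medskip

The derivation of \eqref{brinkman} for periodic holes is classical; see Allaire \cite{A}, who builds on Cioranescu and Murat \cite{CM}, and see \cite{DGR} for separated non-periodic spheres. The geometry \eqref{holes} was treated for the Poisson equation in \cite{GHV}, under \eqref{moment} with $\beta=0$; more general random holes are considered in \cite{S}. The convergence of the pressure in \eqref{stokes} is proved in \cite{GH2}.

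Quantitative results for random holes mostly concern $N$ identical balls in $\R^3$. Gaussian fluctuations were obtained by Figari, Orlandi and Teta \cite{FOT} for the Laplacian and by Rubinstein \cite{R} for the Stokes operator, in both cases with a large zero-order term added. Carrapatoso and Hillairet \cite{CH} proved a small algebraic rate for moving spheres. The work closest to ours is that of H\"ofer and Jansen \cite{HJ}. They prove every rate below $N^{-1/2}$ in probability and a central limit theorem, allow the spheres to move, and note that bounded random radii can be included. Their estimates hold on the event that the balls are separated. They leave the unrestricted mean square bound open, and they predict a different behaviour for $d\ge4$. For unbounded radii and the \emph{scalar} equation, Giunti \cite{G} estimated the $H^1$-error after a local correction. For Poisson centres in $d=3$ her bound is $|\log\eps|\,\eps^{\frac35(\beta\wedge1)}$ in root mean square. With a non-local corrector we obtain $\eps^{\frac32(\beta\wedge1)}$ for the Stokes system. Stable limits are known for linear functionals of heavy-tailed random grains \cite{KLNS}. We are not aware of earlier almost sure rates or non-Gaussian limit laws for \eqref{stokes}--\eqref{holes}.

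\medskip

Section \ref{s.setting} contains the three theorems and derives them from an expansion of $u_\eps$, Lemma \ref{l.main}. In Section \ref{s.geometry} we classify the holes and cover the clusters. The expansion is proved in Section \ref{s.proof}, using probabilistic estimates which are established in Section \ref{s.prob}. Two appendices collect standard tools.

\section{Setting and main results}\label{s.setting}

Let $d\ge3$ and $\gamma=\frac d{d-2}$. Let $D$ be bounded, open and connected with $C^3$ boundary, and let $f\in L^q(D)$ with $d<q<\infty$. On the radii we assume throughout only that $\langle\rho^{d-2}\rangle<\infty$. We suppose that $\uh\ne0$, since otherwise $f$ is a gradient and $u_\eps=0$.

\subsection{Notation}
We write $\|\cdot\|$ for the norm of $L^2(\R^d)$ and $a(v,z)=\int_{\R^d}\nabla v:\nabla z$. Let $\mathcal V$ be the space of divergence-free fields in $\dot H^1(\R^d)$, with scalar product $a$. Let $V\subset\mathcal V$ consist of the fields vanishing on $D^c=\R^d\setminus D$. For a finite union of balls $H$, let $V_H=\{v\in V:v=0\text{ in }H\}$. The solution of \eqref{stokes} is the field $u_\eps\in V_{H^\eps}$ with $a(u_\eps,z)=\int f\cdot z$ for all $z\in V_{H^\eps}$.

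For $0\le\kappa\le\mu+C_d$, let $\G_\kappa g\in V$ solve \eqref{brinkman} with $(\kappa,g)$ in place of $(\mu,f)$. The $W^{2,q}$-theory of the Stokes system \cite[Section IV.6]{Galdi} gives
\begin{equation}\label{lip}
\|\G_\kappa g\|_{W^{1,\infty}(\R^d)}\lesssim\|g\|_{L^q(D)} .
\end{equation}
Constants in $\lesssim$ and $\asymp$ may depend on the data and on fixed exponents, but not on $\eps$. If $B$ is a ball, $\Lambda B$ is its concentric dilate. We fix a ball $B_*$, centred at the origin, which contains $2x$ for all $x\in\overline D$.

For $B=B(y,r)$ we set
\[
\varphi_B(x)=\min\Big\{1,\frac{r^{d-2}}{|x-y|^{d-2}}\Big\},\qquad\chi_B(x)=\frac{r^{d-2}}{(r+|x-y|)^{d-1}},\qquad W_B(x)=W\Big(\frac{x-y}r\Big).
\]
The function $\varphi_B$ is superharmonic. The matrix $W$ is the classical flow of a translating sphere: $W=\mathrm I$ in $B(0,1)$ and, outside, with $\hat x=x/|x|$,
\[
W(x)=\frac d{2(d-1)}\,\frac{\mathrm I+(d-2)\hat x\otimes\hat x}{|x|^{d-2}}+\frac{d-2}{2(d-1)}\,\frac{\mathrm I-d\,\hat x\otimes\hat x}{|x|^{d}} .
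\]
For $e\in\R^d$ we have $W_Be\in\mathcal V$, $|W_Be|\asymp\varphi_B|e|$, $|\nabla W_B|\lesssim\chi_B$ and
\begin{equation}\label{drag}
a(W_Be,z)=C_dr^{d-2}\,e\cdot\fint_{\partial B}z\qquad\text{for all }z\in\mathcal V .
\end{equation}
For $0<r\le1$ let
\[
\psi(r)=r^2\quad(d=3),\qquad\psi(r)=r^4\log(e/r)\quad(d=4),\qquad\psi(r)=r^d\quad(d\ge5).
\]
Then $\int_{B_*}\varphi_{B(y,r)}^2\lesssim\psi(r)$ for all $y\in\R^d$. The function $\psi$ is increasing and $\max\{r^d,r^{2d-4}\}\le\psi(r)\le r^{d-1}$. With $\beta_d=\min\{d-2,2\}$,
\begin{equation}\label{psi}
\psi(r)\lesssim(r/s)^{m'}\psi(s)\qquad\text{for }r\le s\le1\text{ and each fixed }m'<d-2+\beta_d .
\end{equation}
Finally, let $\nu_\eps$ be $\lambda\eps^{-d}$ times the law of $\eps^\gamma\rho$, so that $\mu=C_d\int r^{d-2}d\nu_\eps$, and put
\[
\Err_\eps=\|u_\eps-\uh\|,\qquad\sigma_\eps^2=\int\psi(r\wedge1)\,d\nu_\eps,\qquad\tau_\eps=\int_{r>1}r^{d-2}\,d\nu_\eps .
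\]
By dominated convergence, $\sigma_\eps\to0$ and $\tau_\eps\to0$.

\subsection{Main results}

\begin{thm}[Mean square error]\label{t.mean}
For all sufficiently small $\eps$,
\[
\sigma_\eps^2+\tau_\eps^2\lesssim\E\,\Err_\eps^2\le\E\sup_{\eps/2\le\eps'\le\eps}\Err_{\eps'}^2\lesssim\sigma_\eps^2+\tau_\eps^2 .
\]
\end{thm}

\begin{thm}[Almost sure rates]\label{t.as}\leavevmode
\begin{itemize}
\item[(a)] Let $0\le\beta<\beta_d$ and $R_\eps=\eps^{\frac d{d-2}-\frac d{d-2+\beta}}$. Then $\Err_\eps^2=o(\psi(R_\eps))$ almost surely as $\eps\downarrow0$ if and only if $\langle\rho^{d-2+\beta}\rangle<\infty$.
\item[(b)] If $\langle\rho^{d-2+\beta_d}\rangle<\infty$, then almost surely
\[
0<\limsup_{\eps\downarrow0}\frac{\Err_\eps^2}{\omega_\eps}<\infty,\qquad\text{where}\quad
\omega_\eps=\begin{cases}\eps^3\log|\log\eps|&d=3,\\ \eps^4|\log\eps|&d=4,\\ \eps^{\frac{2d}{d-2}}&d\ge5.\end{cases}
\]
\end{itemize}
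\end{thm}

For the third theorem, let $X=\rho^{d-2}$ be in the domain of attraction of an $\alpha$-stable law, $1<\alpha\le2$, in the sense that $\langle X^2\1_{X\le T}\rangle$ is regularly varying of index $2-\alpha$ as $T\to\infty$. Choose $T_\eps\to\infty$ with $\lambda\eps^{-d}T_\eps^{-2}\langle X^2\1_{X\le T_\eps}\rangle\to1$ and set
\[
b_\eps=\eps^dT_\eps=\eps^{d(1-1/\alpha)+o(1)} .
\]
If $\langle X^2\rangle<\infty$, one can take $b_\eps^2=\lambda\langle X^2\rangle\eps^d$. The noise $\mathcal Z_\alpha$ is defined by $\E e^{i\mathcal Z_\alpha(k)}=\exp\int_D\Psi_\alpha(k(y))\,dy$, where
\[
\Psi_2(\theta)=-\frac{\theta^2}2,\qquad\Psi_\alpha(\theta)=(2-\alpha)\int_0^\infty(e^{i\theta x}-1-i\theta x)\frac{dx}{x^{1+\alpha}}\quad(\alpha<2).
\]

\begin{thm}[Fluctuations]\label{t.fluct}
In this situation, the convergence in law
\begin{equation}\label{clt}
\frac1{b_\eps}\int_Dg\cdot(u_\eps-\uh)\longrightarrow-C_d\,\mathcal Z_\alpha(\uh\cdot\G_\mu g)\qquad\text{for all }g\in L^q(D)
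\end{equation}
holds if and only if $\eps^{2\gamma}=o(b_\eps)$. In particular it holds for every $\alpha$ if $d\le5$, and for $\alpha<\frac{d-2}{d-4}$ if $d\ge6$. If $d=3$, then $(u_\eps-\uh)/b_\eps$ converges in law in $L^2(D)$.
\end{thm}

\begin{rem}
We ask for more regularity of $D$ and $f$ than \cite{GH}, but $D$ need not be star-shaped. By density and the energy estimate, the case $\beta=0$ of Theorem \ref{t.as} gives almost sure weak convergence for all $f\in H^{-1}(D)$. When \eqref{clt} fails, the reason is a bias at least of the order of the volume fraction $\eps^{2\gamma}$ (Lemma \ref{l.bias}). We do not determine the fluctuations around $\E u_\eps$ in that case, which occurs only for $d\ge6$.
\end{rem}

\subsection{Main ideas of the proofs}
We compare $u_\eps$ with the Brinkman solution minus a centred sum of single-sphere flows. This is the first-order approximation of \cite{HJ}; see also \cite{GV}. It almost solves the equation in $D^\eps$, so its error is essentially its distance from $V_{H^\eps}$. By duality, its error in a linear functional is essentially the square of that distance.

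To bound the distance we follow \cite{GH} in separating good from bad holes, and in correcting on the bad ones from large to small scales. There are two differences. First, a ball counts as good however many tiny balls touch it, so the corrections must preserve the boundary condition on the good balls. Second, we do not bound the number of scales in a cluster. Each scale costs a constant factor, and this is paid for by the probability of finding one more cluster nearby. All estimates are uniform on dyadic intervals of $\eps$. The classical truncation proofs of the Marcinkiewicz--Zygmund law and of the law of the iterated logarithm can then be applied.

\subsection{Lemma \ref{l.main} and proof of the theorems}
Let $\nu$ be any finite measure on $(0,s]$, $s\le1$, and put
\[
\kappa=C_d\int r^{d-2}d\nu,\qquad\sigma^2=\int\psi\,d\nu,\qquad\sigma_*^2=\int r^{2d-4}d\nu\le\sigma^2 .
\]
We assume $\kappa\le\mu+C_d$. Let $\Pi$ be a Poisson process on $B_*\times(0,s]$ with intensity $\pi=dy\,\nu(dr)$, and write $I_1(k)=\sum_{p\in\Pi}k(p)-\int k\,d\pi$. For $t\in[\frac12,1]$ and $p=(y,r)$ let $B_p^t=B(ty,t^\gamma r)$. Let $H^t$ be the union of the $B^t_p$ with $p\in\Pi$ and $ty\in D$, and let $u^t\in V_{H^t}$ be the Stokes solution with force $f$. Define
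\[
u=\G_\kappa f,\qquad U_p^t=W_{B_p^t}\,u(ty),\qquad\xi^t=I_1(U^t),\qquad\zeta^t=S\xi^t=I_1(SU^t).
\]
Here $S:\mathcal V\to V$ is given by $a(Sv,z)+\kappa\int Sv\cdot z=a(v,z)$ for all $z\in V$. Note that $U^t_p=0$ if $ty\notin D$. By \eqref{drag},
\begin{equation}\label{SU}
\int g\cdot SU_p^t=a(U_p^t,\G_\kappa g)=C_dt^dr^{d-2}\,u(ty)\cdot\fint_{\partial B_p^t}\G_\kappa g .
\end{equation}

\begin{lem}\label{l.main}
There is $\sigma_0>0$ such that the following holds if $\sigma\le\sigma_0$. All constants depend only on $d$, $D$, $q$, $\mu$ and a bound for $\|f\|_{L^q}$.
\begin{itemize}
\item[(i)] We have $\|SU_p^t\|^2\lesssim\psi(r)$ and $\E\sup_tY_t^2\lesssim\sigma^2$, where
\[
Y_t=\|\xi^t\|_{L^2(B_*)}+\|\nabla(u^t-u+\xi^t)\|+\|\nabla(\zeta^t-\xi^t)\| .
\]
\item[(ii)] For every $g\in L^q(D)$,
\[
\E\sup_t\Big|\int g\cdot(u^t-u+\zeta^t)\Big|\lesssim(\sigma^2+s^{1/2}\sigma_*)\|g\|_{L^q}.
\]
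\end{itemize}
\end{lem}

Expectations of suprema may be read as outer expectations, since the proofs give measurable majorants.

By the \emph{truncation of $\nu_\eps$ at $s$} we mean the choice $\nu=\nu_\eps|_{(0,s]}$, with $\Pi$ the set of points $(\eps z_i,\eps^\gamma\rho_i)$ in $B_*\times(0,s]$. If there is no such point in $B_*\times(s,\infty)$, then $u^t=u_{t\eps}$ for all $t$. This event is independent of $\Pi$ and has probability $\exp(-|B_*|\nu_\eps(s,\infty))$.

\begin{lem}\label{l.bias}
Let $d\ge5$ and $\langle\rho^d\rangle<\infty$. Truncate $\nu_\eps$ at $s=s_\eps$, where $s\to0$ and $\eps^{-\gamma}s\to\infty$. Then
\[
\int f\cdot(u^1-u+\zeta^1)\le-\Big(\frac{d}{d-1}|B(0,1)|\,\|\nabla\uh\|^2+o_\P(1)\Big)\sigma^2+O_\P(s^{1/2}\sigma_*).
\]
\end{lem}

We begin with two observations on which the lower bounds rest. Fix a ball $B'$ such that $3B'\subset D$, $|\uh|\gtrsim1$ on $3B'$, and $B'\subset\{r_0<|x|<2r_0\}$ for some $r_0>0$. For small $h>0$ let $[z]=\|z(\cdot+he_1)-z\|_{L^2(2B')}$. This is at most $2\|z\|_{L^2(D)}$ and at most $h\|\nabla z\|_{L^2(D)}$. The constants in \eqref{low1} and \eqref{low2} do not depend on $h$.

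We have $u-\uh=(\mu-\kappa)\G_\kappa\uh$, where $\G_\kappa\uh$ is non-zero and continuous in $\kappa$. Hence $\|u-\uh\|\asymp\|u-\uh\|_{W^{1,\infty}}\asymp|\mu-\kappa|$. Writing $\xi^1=(u^1-u+\xi^1)-(u^1-\uh)+(u-\uh)$, we deduce
\begin{equation}\label{low1}
|\mu-\kappa|\lesssim\|u^1-\uh\|+Y_1,\qquad[\xi^1]\lesssim\|u^1-\uh\|+hY_1 .
\end{equation}
Next, if $|\mu-\kappa|$ and $h$ are small, then
\begin{equation}\label{low2}
[U_p^1]^2\gtrsim h\,\psi(r)\qquad\text{for }p=(y,r)\in B'\times(0,h^2].
\end{equation}
Indeed, for a small $c=c(d)$ and $|x-y|\le ch$ we have $|U^1_p(x+he_1)|\le\frac12|U^1_p(x)|$. So the left-hand side is $\gtrsim\int_{B(y,ch)}\varphi_{B(y,r)}^2$, and integration gives \eqref{low2}. In particular $\E[\xi^1]^2\gtrsim h\sigma^2$ if $s\le h^2$.

\begin{proof}[Proof of Theorem \ref{t.mean}]
Truncate at $s=1$. Then $\mu-\kappa=C_d\tau_\eps$, and Lemma \ref{l.main}(i) gives $\E\sup_t\|u^t-\uh\|^2\lesssim\sigma_\eps^2+\tau_\eps^2$. A point is discarded with probability $\lesssim\nu_\eps(1,\infty)\le\sigma_\eps^2$, and on this event we use the energy bound $\Err_{\eps'}\lesssim1$. This proves the upper bound.

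For the lower bound truncate at $s=h^2$. Then $\kappa\to\mu$, and with probability tending to one no point is discarded. By \eqref{low1} and \eqref{low2}, $h\sigma^2\lesssim\E\,\Err_\eps^2+h^2\sigma^2$. Fixing $h$ small gives $\sigma^2\lesssim\E\,\Err_\eps^2$. Then also $\tau_\eps^2\lesssim|\mu-\kappa|^2\lesssim\E\,\Err_\eps^2$, by \eqref{low1}. Finally, with probability $\gtrsim\nu_\eps(h^2,\infty)\ge\sigma_\eps^2-\sigma^2$ there is a hole of radius larger than $h^2$ centred in $B'$, and in that case $\Err_\eps\gtrsim1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.as}]
Write $m=d-2+\beta$. In part (b) we take $\beta=\beta_d$ and define $R_\eps$ as in (a).

\emph{Step 1. Sufficiency in (a).} Assume $\langle\rho^m\rangle<\infty$. For $\eps=2^{-l}$ truncate $\nu_\eps$ at $R_\eps=\eps^\gamma T_l$, where $T_l=2^{ld/m}$. For each $m'>m$, summing geometric series gives
\begin{equation}\label{sums}
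\begin{gathered}
\sum_l\nu_\eps(R_\eps,\infty)=\lambda\sum_lT_l^m\P(\rho>T_l)\lesssim\langle\rho^m\rangle,\\
\sum_l\int\Big(\frac r{R_\eps}\Big)^{m'}d\nu=\lambda\sum_lT_l^{m-m'}\langle\rho^{m'}\1_{\rho\le T_l}\rangle\lesssim\langle\rho^m\rangle .
\end{gathered}
\end{equation}
By the first line, almost surely $u^t=u_{t\eps}$ for all $t$ and all large $l$. Moreover
\[
\mu-\kappa=C_d\lambda\langle\rho^{d-2}\1_{\rho>T_l}\rangle=o(T_l^{-\beta})=o(R_\eps^{d-2})=o(\psi(R_\eps)^{1/2}).
\]
If $\beta<\beta_d$, then \eqref{psi} and \eqref{sums} give $\sum_l\sigma^2/\psi(R_\eps)<\infty$. By Lemma \ref{l.main}(i), the series $\sum_l\sup_t\|u^t-u\|^2/\psi(R_\eps)$ converges almost surely. This proves the claim.

\emph{Step 2. Proof of (b).} We keep this truncation, now with $\beta=\beta_d$. Then $\sigma^2\asymp\psi(R_\eps)$ and $\sigma^2+\sigma_*^2\log l\asymp\omega_\eps$. Expand $e^t=u^t-u+\zeta^t\in H^1_0(D)$ in a Fourier series on a cube containing $D$. We use Lemma \ref{l.main}(ii) for the frequencies up to $l^2$ and Lemma \ref{l.main}(i) for the others. This gives
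\[
\E\sup_t\|e^t\|\lesssim\sigma\big(l^{2d}(\sigma+R_\eps^{1/2})+l^{-2}\big).
\]
The bracket is summable in $l$, so $\sup_t\|e^t\|=o(\sigma)$ almost surely. We may therefore replace $\Err_{t\eps}$ by $\|\zeta^t\|$.

By \eqref{SU}, $\int g\cdot\zeta^t$ has variance $\lesssim\sigma_*^2\|g\|_{L^2}^2$. Also $\E\sup_t\|\zeta^t\|\lesssim\sigma$. Inequality \eqref{FN} in the space $C([\frac12,1];L^2(D))$ yields
\[
\P\Big(\sup_t\|\zeta^t\|\ge C\sigma+x\Big)\le e^{-cx^2/\sigma_*^2}+Cx^{-4}\int\psi^2d\nu .
\]
If $x^2$ is a large multiple of $\omega_\eps$, both terms are summable in $l$, the second by \eqref{psi} and \eqref{sums}. Hence the upper limit in (b) is finite.

The points of $\Phi$ in a fixed bounded set contribute $O(\eps^d\sigma^2)$ to $\E\|\zeta^1\|^2$. By Kolmogorov's zero-one law, $\limsup_l\|\zeta^1\|^2/\omega_\eps$ is thus almost surely constant. It remains to show that it is positive with positive probability.

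Let $d\ge4$, so that $\omega_\eps\asymp\sigma^2$. From $h\sigma^2\lesssim\E[\xi^1]^2\lesssim\E\|\zeta^1\|^2+h^2\sigma^2$ we get $\E\|\zeta^1\|^2\gtrsim\sigma^2$. By \eqref{iso}, $\E\|\zeta^1\|^4\lesssim\sigma^4$. The Paley--Zygmund inequality gives $\P(\|\zeta^1\|\ge c\sigma)\ge c$ for all large $l$, which suffices.

Let $d=3$. Write $\int f\cdot\zeta^1=N_l+N'_l$, where $N_l$ is the compensated integral over $y\in B'$. The $N_l$ are independent, because the sets $\{2^lx:x\in B'\}$ are disjoint. Their variances are $\asymp\sigma^2$, and their Berry--Esseen errors are $\lesssim\int(r/R_\eps)^3d\nu$, which is summable. Hence $\sum_l\P(N_l>c\sigma\sqrt{\log l})=\infty$ for small $c$. The variable $N_l'$ is independent of $N_l$, and $\P(|N_l'|\le C\sigma)\ge\frac12$. We conclude by \eqref{KS}.

\emph{Step 3. Necessity in (a).} Assume $\langle\rho^m\rangle=\infty$, so that $\beta>0$, and let $h$ be small. There are sequences $\eps_k,s_k\to0$ with $\eps_{k+1}\le\eps_k/2$, $s_k\ge R_{\eps_k}$ and
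\begin{equation}\label{seq}
\nu_{\eps_k}(r,\infty)\le h^2(s_k/r)^m\quad\text{for }r\le s_k,\qquad\sum_k\nu_{\eps_k}(s_k,\infty)=\infty .
\end{equation}
To see this, let $F(T)=\lambda T^m\P(\rho>T)$, so that $\nu_\eps(r,\infty)=(R_\eps/r)^mF(\eps^{-\gamma}r)$. If $F$ is bounded, take $\eps_k=2^{-k}$ and let $s_k$ be a large fixed multiple of $R_{\eps_k}$. Otherwise choose $T_k$ with $F(T_k)\to\infty$ and $F\le2F(T_k)$ on $(0,T_k]$. Define $\eps_k$ by $\lambda\eps_k^{-d}\P(\rho>T_k)=h^2/2$ and put $s_k=\eps_k^\gamma T_k$. Then $s_k/R_{\eps_k}\to\infty$, and $s_k\to0$ because $\sigma_\eps\to0$. A subsequence has all the required properties.

Let $A_k'$ be the event that, for $\eps=\eps_k$, some hole of radius larger than $s_k$ is centred in $B'$. These events are independent and $\sum_k\P(A'_k)=\infty$. With probability $\gtrsim\P(A_k')$, there is exactly one point $p=(y,r)$ in $B_*\times(s_k,\infty)$ and it has $y\in B'$. We condition on this event and on $r$. If $r>h^2$, then $\Err_{\eps_k}^2\gtrsim h^{2d}$.

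If $r\le h^2$, we apply Lemma \ref{l.main} to $\nu=\nu'+\delta_r$, where $\nu'=\nu_{\eps_k}|_{(0,s_k]}$. By \eqref{psi} and \eqref{seq}, $\int\psi\,d\nu'\lesssim h^2\psi(r)$. Thus $\sigma^2\lesssim\psi(r)$, and $\sigma$ and $|\kappa-\mu|$ are small if $h$ is small and $k$ is large. Our conditional law is the law of $\Pi$, given that $\Pi$ has exactly one point of radius $r$ and that its centre lies in $B'$. This condition has probability $|B'|e^{-|B_*|}$, so conditionally we still have $\E Y_1^2\lesssim\psi(r)$. Now
\[
\xi^1=U_p^1+\xi'-\int_{B_*}U^1_{(y',r)}\,dy',
\]
where the contribution $\xi'$ of $\nu'$ satisfies $\E\|\xi'\|^2_{L^2(D)}\lesssim h^2\psi(r)$. The gradient of the last term is $O(r^{d-2})=O(\psi(r)^{1/2})$. By \eqref{low1} and \eqref{low2}, with conditional probability at least $\frac12$,
\[
h\psi(r)\lesssim\Err_{\eps_k}^2+h^2\psi(r).
\]
We fix $h$ small. In both cases $\Err^2_{\eps_k}\gtrsim\psi(R_{\eps_k})$ on a subset of $A_k'$ of probability $\gtrsim\P(A_k')$. By \eqref{KS}, this happens infinitely often with positive probability.
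\end{proof}

\begin{proof}[Proof of Theorem \ref{t.fluct}]
Put $x=r^{d-2}/b_\eps$. By Karamata's theorem \cite[Section VIII.9]{F}, for every $N>0$,
\begin{equation}\label{karamata}
\int_{x\le N}x^2\,d\nu_\eps\to N^{2-\alpha},\qquad\int_{x>N}x\,d\nu_\eps\to\frac{2-\alpha}{\alpha-1}N^{1-\alpha}.
\end{equation}
Truncate at $s$ given by $s^{d-2}=N_\eps b_\eps$, where $N_\eps\to\infty$ so slowly that $s\to0$ and $s^{1/2}\sigma_*=o(b_\eps)$. By \eqref{karamata}, $u^1=u_\eps$ with probability tending to one, $\mu-\kappa=o(b_\eps)$, and $\int(e^{i\theta x}-1-i\theta x)\,d\nu\to\Psi_\alpha(\theta)$ locally uniformly. By \eqref{SU} and \eqref{lip},
\[
\int g\cdot\zeta^1=C_dI_1\big(r^{d-2}(u\cdot\G_\kappa g)(y)\big)+O_\P(s\sigma_*).
\]
As $u\cdot\G_\kappa g\to\uh\cdot\G_\mu g$ uniformly, the characteristic function of $-b_\eps^{-1}\int g\cdot\zeta^1$ converges to that of the right-hand side of \eqref{clt}. Lemma \ref{l.main}(ii) therefore gives \eqref{clt} whenever $\sigma^2=o(b_\eps)$.

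If $\alpha\le\gamma$, then $\psi(r)\lesssim r^{(d-2)\alpha'}$ for each $\alpha'\in(1,\alpha)$. Hence $\eps^{2\gamma}\lesssim\sigma^2\lesssim\eps^{d(\alpha'-1)}$. This is $o(b_\eps)$ for $\alpha'$ close to $\alpha$, since $\alpha-1>1-1/\alpha$. If $\alpha>\gamma$, then $d\ge5$, $\langle\rho^d\rangle<\infty$ and $\sigma^2\asymp\eps^{2\gamma}$. The condition $\eps^{2\gamma}=o(b_\eps)$ is thus sufficient.

If it fails, then $\alpha>\gamma$ and $b_\eps\lesssim\sigma^2$ along a sequence. Along this sequence Lemma \ref{l.bias} gives $c>0$ such that, with probability tending to one,
\[
b_\eps^{-1}\int f\cdot(u_\eps-\uh)\le-b_\eps^{-1}\int f\cdot\zeta^1-c .
\]
Hence \eqref{clt} is false for $g=f$.

It remains to prove tightness in $L^2(D)$ for $d=3$. Truncate at $s=Nb_\eps$ with $N$ fixed. By \eqref{karamata}, $\limsup_\eps\P(u^1\ne u_\eps)\lesssim N^{-\alpha}$ and $\sigma+|\mu-\kappa|\le C(N)b_\eps$. Moreover $\|U^1_p\|_{H^{1/4}(D)}\lesssim\|U^1_p\|_{W^{1,4/3}(D)}\lesssim r$, so $\E\|\xi^1\|_{H^{1/4}(D)}^2\lesssim\sigma^2$. By Lemma \ref{l.main}(i), $(u_\eps-\uh)/b_\eps$ is bounded in probability in $H^{1/4}(D)$, which embeds compactly into $L^2(D)$.
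\end{proof}

\section{Geometric properties of the holes}\label{s.geometry}

In this section $t$ and the realization of $\Pi$ are fixed. We denote the balls of $H=H^t$ by $B_i=B(x_i,r_i)$ and write $\varphi_i=\varphi_{B_i}$, $\chi_i=\chi_{B_i}$ and
\[
\Theta_i=\sum_{j\ne i}\varphi_j(x_i),\qquad\|z\|_i^2=\int_{B_i}|\nabla z|^2+r_i^{-2}|z|^2 .
\]
Fix $K=K(d,D,\mu)\ge1$ such that $\int\varphi_{B(y,r)}(x)\,d\pi\le K/2$ for all $x$.

We call $B_i$ \emph{bad} if $\Theta_i>K$ or if $|x_i-x_j|\le100r_j$ for some $j\ne i$. A hole which is not bad is \emph{good} if $\dist(x_i,D^c)>100r_i$, and is a \emph{boundary hole} otherwise. The \emph{obstacles} are the good holes and the set $O_0=\R^d\setminus\overline D$. A good hole $B_j$ is at distance at least $98r_j$ from every other obstacle. We write $E_i$ and $E_0$ for the operators of Lemma \ref{l.ext}, which extend divergence-free fields from $B_i$ and from $O_0$.

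\begin{lem}\label{l.good}
For all $z\in\dot H^1(\R^d)$ and all balls $B(x,\ell)$,
\[
\sum_{\rm good}\varphi_i\lesssim1,\qquad\sum_{\rm good}\|z\|_i^2\lesssim\|\nabla z\|^2,\qquad\int_{B(x,\ell)}\Big(\sum_{\rm good}\chi_i\Big)^2\lesssim\ell^{d-2}.
\]
\end{lem}

\begin{proof}
On a good hole $B_i$ the first sum is $\lesssim1+\Theta_i\lesssim1$, by separation. Elsewhere it is harmonic and it decays at infinity, so the maximum principle gives the first bound.

Let $\mathfrak m=\sum_{\rm good}r_i^{-2}\1_{B_i}$. Its Newtonian potential $F$ is comparable to $\sum_{\rm good}\varphi_i$. Hardy's inequality $\int|z|^2(-\Delta F)/F\le\|\nabla z\|^2$ gives the second bound.

Finally, $\sum_{\rm good}\chi_i\lesssim|\cdot|^{1-d}*\mathfrak m$. On $B(x,\ell)$, the part of $\mathfrak m$ outside $B(x,2\ell)$ contributes $\lesssim F/\ell\lesssim1/\ell$. For the remaining part $\mathfrak m'$, the composition rule for Riesz kernels gives
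\[
\big\||\cdot|^{1-d}*\mathfrak m'\big\|^2\lesssim\int F\mathfrak m'\lesssim\int\mathfrak m'\lesssim\ell^{d-2}F(x)\lesssim\ell^{d-2}.\qedhere
\]
\end{proof}

The next lemma makes a field vanish on a given ball while it remains zero on all obstacles.

\begin{lem}\label{l.cut}
There are constants $\Lambda\ge200$, $M\ge1$ and $\ell_0>0$ with the following property. Let $Q=B(x,\ell)$ with $x\in D$ and $\ell\le\ell_0$. Let $v\in V$ be bounded and vanish on the good holes. Then there is $T_Qv\in V$ which vanishes on the good holes and on $2Q$, equals $v$ outside $\Lambda Q$, and satisfies
\[
\|T_Qv\|_{L^\infty(\Lambda Q)}\le M\|v\|_{L^\infty(\Lambda Q)},\qquad|\nabla T_Qv|\le|\nabla v|+G_Q .
\]
Here $G_Q$ is supported in $\Lambda Q$ and $\|G_Q\|\lesssim\ell^{-1}\|v\|_{L^2(\Lambda Q)}$.
\end{lem}

\begin{proof}
Let $r_O$ be the radius of an obstacle $O$, with $r_{O_0}=1$. We consider annuli $\mathcal A=B(x',2R)\setminus\overline{B(x',R)}$. There is $\theta\in(0,1)$ such that, if $x'\in\partial O$ and $R\le\theta r_O$, the set $\mathcal A\setminus\overline O$ is after rescaling a small $C^1$ perturbation of a half annulus. It is then a John domain with a uniform constant. Put $\Lambda_1=200/\theta$, $\Lambda=13\Lambda_1$ and $\ell_0=\theta/(4\Lambda_1)$. We choose $x'$ and $R$ according to the first of the following cases that applies.
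\begin{itemize}
\item[1.] $O=O_0$ meets $\Lambda_1Q$. Take $x'\in\partial D\cap\Lambda_1Q$ and $R=4\Lambda_1\ell$.
\item[2.] A good hole $O$ with $r_O>2\ell/5$ meets $8Q$. If $8Q\subset O$, then $T_Qv=v$ will do. Otherwise take $x'\in\partial O\cap8Q$. Put $R=20\ell$ if $20\ell\le\theta r_O$. If $20\ell>\theta r_O$, put $R=60\ell/\theta$, so that $O$ does not meet $\mathcal A$.
\item[3.] In the remaining case take $x'=x$, $R=4\ell$ and $O=\emptyset$.
\end{itemize}
In each case $2Q\subset B(x',R/2)$, $B(x',3R)\subset\Lambda Q$, and $\mathcal A\setminus\overline O$ is a John domain with a uniform constant. Every obstacle other than $O$ which meets $\mathcal A$ is a good hole $B_j$ with $r_j\le R/10$. In cases 1 and 2 this follows from $98r_j\le\dist(B_j,O)\le2R$.

Let $\eta\in C_0^\infty(B(x',2R);[0,1])$ equal $1$ on $B(x',R)$, with $|\nabla\eta|\lesssim1/R$. The function $\nabla\eta\cdot v=\nabla\cdot(\eta v)$ has mean zero and vanishes outside $\mathcal A\setminus\overline O$. Let $z=\mathcal B(\nabla\eta\cdot v)$, with $\mathcal B$ the operator in \eqref{bog} for this domain. Then
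\[
\|\nabla z\|\lesssim\ell^{-1}\|v\|_{L^2(\Lambda Q)},\qquad\|z\|_{L^\infty}\lesssim R^{1/2}\|\nabla z\|_{L^{2d}}\lesssim\|v\|_{L^\infty(\Lambda Q)} .
\]
The field $z$ is divergence-free in each of the above holes $B_j$, since $v=0$ there. Summing over these holes, we set
\[
T_Qv=(1-\eta)v+z-\sum_jE_jz .
\]
This field is divergence-free. The balls $2B_j$ are disjoint, lie in $B(x',3R)\setminus B(x',R/2)$, and meet no other obstacle. All assertions now follow from Lemma \ref{l.ext} and the second bound in Lemma \ref{l.good}, with $G_Q=|\nabla\eta||v|+|\nabla(z-\sum_jE_jz)|$.
\end{proof}

We now cover the holes which are not good. Let $L=4\Lambda$. A point $p=(y,r)$ has \emph{level} $k\in\mathbb Z$ if $L^{k-1}<r\le L^k$. For each hole $B_p^t$ which is not good we start with the ball $B(ty,L^k)$, to which we also assign the level $k$. Whenever two balls of the same level $k$ have centres at distance at most $L^{k+1}/2$, we replace them by one ball of level $k+1$ and radius $L^{k+1}$, centred at one of the two centres. The new ball contains both old ones. Each step lowers the number of balls, so the procedure stops, and we have proved the following.

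\begin{lem}\label{l.cover}
The final family $\mathcal Q$ covers all holes which are not good. Its members are built from disjoint sets of points of $\Pi$. If $Q\ne Q'$ in $\mathcal Q$ have the same level, then $\Lambda Q\cap\Lambda Q'=\emptyset$.
\end{lem}

Let $\ell_Q$ be the radius of $Q\in\mathcal Q$. The \emph{depth} $n(Q)$ is the largest $n$ for which there are $Q=Q_0,Q_1,\dots,Q_n\in\mathcal Q$ with strictly increasing levels and $\Lambda Q_{j-1}\cap\Lambda Q_j\ne\emptyset$ for all $j$. We call $Q$ \emph{simple} if it comes from a single hole and $n(Q)=0$. We put
\[
\Xi=\sum_{Q\text{ not simple}}(2M^2)^{n(Q)}\ell_Q^{d-2}.
\]

\section{Proof of Lemmas \ref{l.main} and \ref{l.bias}}\label{s.proof}

Where possible we drop the index $t$, except in $u^t$. Let $U_i=W_{B_i}u(x_i)$, $\overline U=\int U_p\,d\pi$ and
\[
w=u-\xi=u+\overline U-\sum_iU_i,\qquad\trip z=\|z\|_{L^2(B_*)}+\|\nabla z\|_{L^2(D^c)} .
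\]
The bounds on $W_B$ give $\|\overline U\|_{W^{1,\infty}}+\|\nabla\overline U\|\lesssim1$. Let $P$ be the orthogonal projection of $\mathcal V$ onto $V_H$.

\begin{lem}\label{l.dist}
For every $t$ and every realization, $\|\nabla(w-Pw)\|^2\lesssim\mathcal R$, where
\[
\mathcal R=\trip\xi^2+\sum_i\big(r_i^d+\|\xi-U_i\|_i^2\big)+\sum_{\rm bad}r_i^{d-2}(1+\Theta_i)+\Xi .
\]
\end{lem}

\begin{proof}
\emph{Step 1. Removing the flows of the holes which are not good.} Let $w_b$ be the sum of the $U_i$ over these holes, and let $w_g=w+w_b$. By \eqref{drag} and superharmonicity,
\[
|a(U_i,U_j)|\lesssim|u(x_i)||u(x_j)|\min\{r_i^{d-2}\varphi_j(x_i),\,r_j^{d-2}\varphi_i(x_j)\}.
\]
Hence, for any set $J$ of holes,
\[
\Big\|\nabla\sum_{i\in J}U_i\Big\|^2\lesssim\sum_{i\in J}r_i^{d-2}|u(x_i)|^2(1+\Theta_i).
\]
A boundary hole has $|u(x_i)|\lesssim r_i$ and $\Theta_i\le K$. Therefore $\|\nabla w_b\|^2\lesssim\mathcal R$. Lemma \ref{l.good} implies $\sum_{\rm good}r_i^{d-2}\lesssim1$, and we get $\|\nabla w_g\|+\|w_g\|_{L^\infty}\lesssim1$.

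Since $u$ is Lipschitz and vanishes on $D^c$, on a ball $B(x,\ell)$ we have $|\nabla U_i|\lesssim(\ell+\dist(x,D^c))\chi_i+\varphi_i$. By Lemma \ref{l.good},
\begin{equation}\label{morrey}
\int_{B(x,\ell)}|\nabla w_g|^2\lesssim\big(\ell+\dist(x,D^c)\big)^2\ell^{d-2}.
\end{equation}

\emph{Step 2. Correction on the obstacles.} Put $w_1=w_g-E_0w_g$ and $v=w_1-\sum_{\rm good}E_iw_1$. Then $v\in V$ vanishes on the good holes, and $\|v\|_{L^\infty}\lesssim1$. On $D^c$ we have $w_g=w_b-\xi$, so $\|\nabla E_0w_g\|^2\lesssim\mathcal R$. On $B_i$,
\[
w_1=(u-u(x_i))-(\xi-U_i)+(w_b-E_0w_g).
\]
We have $\|u-u(x_i)\|_i^2\lesssim r_i^d$. Applying Lemma \ref{l.good} to the last bracket, we obtain $\sum_{\rm good}\|w_1\|_i^2\lesssim\mathcal R$. Thus
\begin{equation}\label{vw}
\|\nabla(v-w_g)\|^2\lesssim\mathcal R .
\end{equation}

\emph{Step 3. Correction on the remaining holes.} If some $\ell_Q$ exceeds $\ell_0$, then $\sum_ir_i^d+\Xi\gtrsim1$. In that case $\|\nabla w\|^2\lesssim\mathcal R$ by Step 1, and we are done. Otherwise we apply the operations $T_Q$, $Q\in\mathcal Q$, successively to $v$, in order of decreasing level. Let $\hat v$ be the result.

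We claim that $\hat v\in V_H$. Let $Q$ have level $k$. After level $k$ has been treated, the field vanishes on $2Q$. Suppose that it vanishes on a concentric ball $B$ before level $j<k$ is treated. An operation $T_{Q'}$ of level $j$ with $\Lambda Q'\subset B$ changes nothing, by the $L^\infty$-bound. The other operations of level $j$ affect only points within distance $2\Lambda L^j$ of the complement of $B$. Since $\sum_{j<k}2\Lambda L^j<L^k$, we end with $\hat v=0$ on $Q$. The claim follows from Lemma \ref{l.cover}.

Next, the field to which $T_Q$ is applied is bounded on $\Lambda Q$ by $M^{n(Q)}\|v\|_{L^\infty}$. This follows by induction, because every earlier $Q'$ with $\Lambda Q'\cap\Lambda Q\neq\emptyset$ has $n(Q')<n(Q)$. Hence
\begin{equation}\label{GQ}
\|G_Q\|^2\lesssim M^{2n(Q)}\ell_Q^{d-2}.
\end{equation}
The balls $\Lambda Q$ containing a given point have different depths, so $(\sum_QG_Q)^2\le2\sum_Q2^{n(Q)}G_Q^2$. We have $|\nabla\hat v|\le|\nabla v|+\sum_QG_Q$, and $\hat v=v$ outside $\Omega=\bigcup_Q\Lambda Q$. Therefore
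\[
\|\nabla(\hat v-v)\|^2\lesssim\int_\Omega|\nabla v|^2+\sum_Q2^{n(Q)}\|G_Q\|^2 .
\]
The integral is $\lesssim\mathcal R$, by \eqref{vw} and by \eqref{morrey} on each $\Lambda Q$. Indeed, a simple ball contributes $O(r_i^{d-2})$ if its hole $B_i$ is bad and $O(r_i^d)$ if it is a boundary hole, and the other balls contribute $O(\Xi)$.

By \eqref{GQ}, the sum is also $\lesssim\mathcal R$ if we omit the simple balls that come from boundary holes. For such a ball, $T_Q$ acts on a field equal to $v$ in $\Lambda Q$, and a fixed proportion of $\Lambda Q$ lies in $D^c$. Poincar\'e's inequality gives $\|G_Q\|^2\lesssim\int_{\Lambda Q}|\nabla v|^2$. These balls $\Lambda Q$ are disjoint, so their total contribution is $\lesssim\int_\Omega|\nabla v|^2$. Altogether $\|\nabla(w-\hat v)\|^2\lesssim\mathcal R$.
\end{proof}

For $p=(y,r)$ write $\varphi_p=\varphi_{B(y,r)}$ and $\chi_p=\chi_{B(y,r)}$. From $U_p^t(tx)=W(t^{1-\gamma}(x-y)/r)\,u(ty)$ and \eqref{lip} we get
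\begin{equation}\label{kernel}
\varphi_{B_p^t}(tx)\le\varphi_p(x),\qquad|U_p^t(tx)|+\big|\partial_t\big(U_p^t(tx)\big)\big|\lesssim\varphi_p(x),\qquad|(\nabla U_p^t)(tx)|\lesssim\chi_p(x).
\end{equation}

\begin{proof}[Proof of Lemma \ref{l.main}]
(i) Let $\mathcal L(z)=\kappa\int u\cdot z-a(\overline U,z)$. For $z\in V_H$ we have $a(U_i,z)=0$ by \eqref{drag}, and hence
\begin{equation}\label{defect}
a(u^t-Pw,z)=\mathcal L(z).
\end{equation}
Green's formula in a ball gives $u-\fint_{\partial B(\cdot,r)}u=-r^2\Delta(J_r*u)$, where $J_r\ge0$ is supported in $\overline{B(0,r)}$ and has integral $\frac1{2d}$. Using \eqref{drag} and the substitution $x=ty$, we find
\begin{equation}\label{L}
\mathcal L(z)=C_dt^{2\gamma}\int r^d\,a(J_{t^\gamma r}*u,z)\,d\nu,\qquad|\mathcal L(z)|\lesssim\sigma^2\|\nabla z\| .
\end{equation}
Thus $\|\nabla(u^t-Pw)\|\lesssim\sigma^2$.

For $v\in\mathcal V$, the field $z=Sv-v+E_0v$ lies in $V$ and satisfies
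\[
a(z,z)+\kappa\|z\|^2=a(E_0v,z)-\kappa\int(v-E_0v)\cdot z .
\]
Hence $\|\nabla(Sv-v)\|+\|Sv\|\lesssim\trip v$. Together with Lemma \ref{l.dist}, this gives $Y_t^2\lesssim\mathcal R+\sigma^4$. Part (i) now follows from Lemma \ref{l.prob}.

(ii) Let $\|g\|_{L^q}\lesssim1$, and mark with a tilde the objects built from $g$ instead of $f$. By \eqref{defect} and \eqref{L},
\[
\int g\cdot u^t=a(u^t,\tilde u^t)=a(w,\tilde w)-a(w-Pw,\tilde w-P\tilde w)+\mathcal L(\tilde u^t)+\tilde{\mathcal L}(u^t)+O(\sigma^4).
\]
Let $k_t(p,p')=a(U_p,\tilde U_{p'})$. Then $k_t(p,p)=C_dt^dr^{d-2}(u\cdot\tilde u)(ty)$, whose integral against $\pi$ is $\kappa\int u\cdot\tilde u$. We expand $a(w,\tilde w)$, using \eqref{product} for $a(\xi,\tilde\xi)$ and the identities
\[
a(u,\tilde u)+\kappa\int u\cdot\tilde u=\int g\cdot u,\qquad a(\xi,\tilde u)=\int g\cdot\zeta .
\]
With $j_t(p)=k_t(p,p)-a(u,\tilde U_p)$, the result is
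\begin{equation}\label{identity}
\int g\cdot(u^t-u+\zeta)=I_1(j_t)+I_2(k_t)-a(w-Pw,\tilde w-P\tilde w)+\mathcal L(\tilde u^t)+\tilde{\mathcal L}(u^t)+O(\sigma^4).
\end{equation}
The expected suprema of the last four terms are $\lesssim\sigma^2$, by Lemmas \ref{l.dist} and \ref{l.prob} and by \eqref{L}. By \eqref{drag} and \eqref{lip}, $|j_t|\lesssim s\,r^{d-2}$ and $|\partial_tj_t|\lesssim r^{d-2}$. So \eqref{max} gives $\E\sup_t|I_1(j_t)|\lesssim s^{1/2}\sigma_*$. Finally,
\[
k_t(p,p')=C_dt^dr^{d-2}\,u(ty)\cdot\fint_{\partial B(y,t^{\gamma-1}r)}\tilde U^t_{p'}(tx)\,dx .
\]
If $r\le r'$, then $r\chi_{p'}\le\varphi_{p'}$. By \eqref{kernel} and superharmonicity, $|k_t|+|\partial_tk_t|\lesssim r^{d-2}\varphi_{p'}(y)$. If $r>r'$, we exchange the roles of $p$ and $p'$. Lemma \ref{l.double} then bounds the remaining term.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l.bias}]
We use \eqref{identity} with $g=f$ and $t=1$. Here $\sigma^2=\int r^dd\nu$, $\sigma_*=o(\sigma)$, and $u\to\uh$ in $W^{1,\infty}$. Thus $I_2(k_1)=o_\P(\sigma^2)$ by Lemma \ref{l.double}. By Lemma \ref{l.main}(i), $a(\uh,u^1)=\int(f-\mu\uh)\cdot u^1\to\|\nabla\uh\|^2$ in probability. With $c_0=|B(0,1)|\,\|\nabla\uh\|^2$, formula \eqref{L} therefore gives
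\[
2\mathcal L(u^1)=\Big(\frac{d(d-2)}{d-1}c_0+o_\P(1)\Big)\sigma^2 .
\]
It remains to show that $\|\nabla(w-Pw)\|^2\ge(d\,c_0+o_\P(1))\sigma^2$.

Let $\Gamma=\sum_i\Gamma_i$, where $\Gamma_i(x)=\nabla u(x_i)(x-x_i)\min\{1,r_i^d|x-x_i|^{-d}\}$. Each $\Gamma_i$ is harmonic off $\partial B_i$, and $a(\Gamma_i,z)=d\,\nabla u(x_i):\int_{B_i}\nabla z$ for all $z\in\dot H^1(\R^d)$. In particular $a(\Gamma,Pw)=0$, so
\[
\|\nabla(w-Pw)\|^2\ge2a(\Gamma,w)-a(\Gamma,\Gamma)=d\sum_i\nabla u(x_i):\int_{B_i}(2\nabla w-\nabla\Gamma).
\]
On $B_i$ the integrand equals
\[
\nabla u(x_i)+2\big(\nabla u-\nabla u(x_i)\big)-2\nabla(\xi-U_i)-\sum_{j\ne i}\nabla\Gamma_j .
\]
The first term yields $(d\,c_0+o_\P(1))\sigma^2$, by the weak law of large numbers. By the Mecke formula, the other three yield $o(\sigma^2)$ in $L^1(\P)$. For the second term this is the continuity of translations in $L^1$. For the third, splitting the integral defining $\xi$ at $|x-y|=\delta$ gives $\E|\nabla\xi(x)|\lesssim\delta+\delta^{1-d}\sigma_*$ for every $\delta>0$. For the fourth, $\E\sum_j|\nabla\Gamma_j(x)|\lesssim\int r^d\log(e/r)\,d\nu\lesssim s$.
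\end{proof}

\section{Probabilistic results}\label{s.prob}

We shall use that, uniformly in $x\in\R^d$,
\begin{equation}\label{integrals}
\int\varphi_p(x)^2\,d\pi\lesssim\sigma^2,\qquad\int\big(\chi_p(x)+\chi_p(x)^2\big)\,d\pi\lesssim\int r^{d-2}d\nu\lesssim1 .
\end{equation}

\begin{lem}\label{l.double}
Let $k_t(p,p')$ be Lipschitz in $t$, with $|k_t|+|\partial_tk_t|\lesssim r^{d-2}\varphi_{p'}(y)+r'^{\,d-2}\varphi_p(y')$. Then $\E\sup_t|I_2(k_t)|\lesssim\sigma\sigma_*$.
\end{lem}

\begin{proof}
By \eqref{integrals}, the majorant has norm $\lesssim\sigma\sigma_*$ in $L^2(\pi\otimes\pi)$. Apply \eqref{max}.
\end{proof}

\begin{lem}\label{l.prob}
We have $\trip{U_p^t}^2\lesssim\psi(r)$. If $\sigma$ is small enough, then $\E\sup_t\mathcal R\lesssim\sigma^2$.
\end{lem}

\begin{proof}
\emph{Step 1. The field on the holes.} By \eqref{kernel}, \eqref{integrals} and \eqref{max}, for every $x$,
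\[
\E\sup_t|\xi^t(tx)|^2\lesssim\sigma^2,\qquad\E\sup_t|(\nabla\xi^t)(tx)|^2\lesssim1+\E\Big(\sum_{p\in\Pi}\chi_p(x)\Big)^2\lesssim1 .
\]
The first bound gives $\E\sup_t\|\xi^t\|^2_{L^2(B_*)}\lesssim\sigma^2$. If $B_i=B_p^t$, then $\xi-U_i$ is the field $\xi$ of the configuration with $p$ removed, and $B_i\subset\{tx:x\in B(y,r)\}$. The Mecke formula therefore gives
\[
\E\sup_t\sum_i\big(r_i^d+\|\xi-U_i\|_i^2\big)\lesssim\int(r^d+r^{d-2}\sigma^2)\,d\nu\lesssim\sigma^2 .
\]

\emph{Step 2. The field outside $D$.} Let $x\in D^c$ and $B=B_p^t$. Since $|u(ty)|\lesssim\min\{1,|x-ty|\}$,
\begin{equation}\label{outside}
|\nabla U_p^t(x)|\lesssim\frac{\varphi_B(x)}{1+|x|}.
\end{equation}
This proves $\trip{U_p^t}^2\lesssim\psi(r)$. Let $k_t(p,p')=\int_{D^c}\nabla U_p^t:\nabla U^t_{p'}$. By \eqref{product},
\[
\|\nabla\xi^t\|_{L^2(D^c)}^2\le C\sum_{p\in\Pi}\psi(r)+I_2(k_t).
\]
So it suffices to check the hypothesis of Lemma \ref{l.double}.

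Off $\partial B$, the same bound on $u(ty)$ gives $|\nabla U_p^t|+|\partial_t\nabla U_p^t|\lesssim\chi_B$ in $D^c$. The sphere $\partial B$ moves with bounded speed. Across $\partial B\cap D^c$, the jump of $\nabla U_p^t$ is $\lesssim|u(ty)|/r\lesssim1$. Thus, in $D^c$, both $\nabla U_p^t$ and its $t$-derivative are dominated by a multiple of the measure $\chi_B\,dx+\mathcal H^{d-1}|_{\partial B}$.

We integrate the bound \eqref{outside} for $p'$ against this measure. Its restriction to a ball about $ty$ of large fixed radius is radial and has mass $\lesssim r^{d-2}$. By superharmonicity and \eqref{kernel}, it contributes $\lesssim r^{d-2}\varphi_{p'}(y)$. The rest contributes $\lesssim(rr')^{d-2}\lesssim r^{d-2}\varphi_{p'}(y)$. The term in which the derivative falls on $U^t_{p'}$ is symmetric.

\emph{Step 3. Bad holes.} Let $\Theta(y)=\sum_{p'\in\Pi}\varphi_{p'}(y)$, and let $N(y)$ be the number of $p'\in\Pi$ with $|y-y'|\le100r'$. Since $t^\gamma\le t$, a bad hole $B^t_p$ has $\Theta(y)>K$ or $N(y)\ge1$ in the configuration with $p$ removed, and there $\Theta_i\le\Theta(y)$. By the Mecke formula,
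\[
\E\sup_t\sum_{\rm bad}r_i^{d-2}(1+\Theta_i)\lesssim\sup_y\E\Big[(1+\Theta(y))\big(\1_{\Theta(y)>K}+N(y)\big)\Big].
\]
As $\E\Theta\le K/2$, we have $\E(1+\Theta)\1_{\Theta>K}\lesssim\operatorname{Var}\Theta\lesssim\sigma^2$. A second use of the Mecke formula gives $\E(1+\Theta)N\le(2+\E\Theta)\,\E N\lesssim\sigma^2$.

\emph{Step 4. The covering.} The recursion below is of the type used by Gou\'er\'e \cite{Go} for Boolean percolation. We define \emph{trees} inductively. A point $(y,r)\in\Pi$ of level $k$ is a tree of level $k$ with centre $y$. An ordered pair of trees of level $k-1$, with no point in common and with centres at distance at most $L^k$, is a tree of level $k$. Its centre is that of its first member. Trees do not depend on $t$. Since $t\ge\frac12$, each $Q\in\mathcal Q$ comes from a tree of the same level, with $Q$ centred at $t$ times the centre of the tree. Different $Q$ come from disjoint trees.

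Put $N_k^0=\nu((L^{k-1},L^k])$ and
\[
N_k^{j+1}=N_k^0+|B(0,1)|L^{kd}(N_{k-1}^j)^2,\qquad N_k=\lim_{j\to\infty}N_k^j .
\]
Let $F\ge0$, and sum $F(y_0,\dots,y_n)$ over the centres of all tuples of disjoint trees of levels $k_0,\dots,k_n$. The expectation of this sum is at most
\begin{equation}\label{trees}
N_{k_0}\cdots N_{k_n}\int_{B_*^{n+1}}F .
\end{equation}
To see this, apply the Mecke formula for each choice of the shapes of the trees, and integrate out all points but the centres. By induction, the shapes of level $k$ and height at most $j$ contribute at most the factor $N_k^j$.

The numbers $\theta_k^j=L^{kd}N_k^j$ satisfy $\theta_k^{j+1}=\theta_k^0+C(\theta_{k-1}^j)^2$, with $\sum_k\theta_k^0\lesssim\sigma^2$ and $\sum_kL^{-2k}\theta_k^0\lesssim1$. If $\sigma$ is small, induction on $j$ shows that neither sum more than doubles. Hence $\theta_k=L^{kd}N_k$ satisfies
\[
\sum_k\theta_k\lesssim\sigma^2,\qquad\sum_kL^{-2k}\theta_k\lesssim1 .
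\]
The balls of depth zero which are not simple come from trees that are pairs. Their contribution to $\E\sup_t\Xi$ is $\lesssim\sum_kL^{-2k}\theta_{k-1}^2\lesssim\sigma^2$. A ball of depth $n\ge1$ gives disjoint trees of levels $k_0<\dots<k_n$ with $|y_j-y_{j-1}|\le4\Lambda L^{k_j}$. By \eqref{trees}, these balls contribute at most
\[
|B_*|\sum_{k_0}L^{-2k_0}\theta_{k_0}\sum_{n\ge1}\Big(CM^2\sum_k\theta_k\Big)^n\lesssim\sigma^2,
\]
provided $\sigma$ is small enough.
\end{proof}

\appendix

\section{Divergence-free extensions}

On a bounded John domain $\Omega$ there is a linear operator $\mathcal B$, acting on functions of mean zero, such that
\begin{equation}\label{bog}
\mathcal Bg\in W^{1,m}_0(\Omega),\qquad\nabla\cdot\mathcal Bg=g,\qquad\|\nabla\mathcal Bg\|_{L^m}\le C\|g\|_{L^m}\qquad(1<m<\infty).
\end{equation}
The constant depends only on $d$, $m$ and the John constant \cite{DRS}.

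\begin{lem}\label{l.ext}
If $z\in H^1(B_i)$ is divergence-free, it has an extension $E_iz\in\mathcal V$ which vanishes outside $2B_i$ and satisfies
\[
\|\nabla E_iz\|\lesssim\|z\|_i,\qquad\|E_iz\|_{L^\infty}\lesssim\|z\|_{L^\infty(B_i)} .
\]
If $z\in\mathcal V$, there is $E_0z\in\mathcal V$ which equals $z$ on $D^c$ and satisfies
\[
\|\nabla E_0z\|\lesssim\|\nabla z\|_{L^2(D^c)}+\|z\|_{L^2(B_*\setminus D)},\qquad\|E_0z\|_{L^\infty}\lesssim\|z\|_{L^\infty(D^c)} .
\]
\end{lem}

\begin{proof}
We use the classical two-term reflection. By scaling, let $O$ be $B(0,1)$ or $O_0$, with outer normal $n$. In a thin collar outside $O$ define $\Psi_j(x+\delta n(x))=x-j\delta n(x)$, for $x\in\partial O$ and $j=1,2$. Put
\[
\bar z=3\adj(\nabla\Psi_1)\,z\circ\Psi_1-2\adj(\nabla\Psi_2)\,z\circ\Psi_2 .
\]
This field is divergence-free by Piola's identity. On $\partial O$, the matrix $\adj(\nabla\Psi_j)$ fixes $n$ and multiplies tangent vectors by $-j$. Hence $\bar z=z$ on $\partial O$.

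Let $\eta$ be a cut-off function for the collar, equal to $1$ near $\partial O$. The flux of $z$ through $\partial O$ vanishes, so $\nabla\eta\cdot\bar z$ has mean zero. Outside $O$ we define the extension as $\eta\bar z-\mathcal B(\nabla\eta\cdot\bar z)$, with $\mathcal B$ taken on $B(0,2)\setminus\overline{B(0,1)}$ or on $D$. The bounds follow from \eqref{bog} with $m=2$ and $m=2d$.
\end{proof}

\section{Some facts on Poisson integrals}

Let $\Pi$ be a Poisson process with finite intensity $\pi$. The facts up to \eqref{product} are standard; see \cite[Chapters 3, 4 and 12]{LP}. The Mecke formula states that, for $F\ge0$ and with the sum over distinct points,
\[
\E\sum_{p_1,\dots,p_n\in\Pi}F\big(p_1,\dots,p_n,\Pi\setminus\{p_1,\dots,p_n\}\big)=\int\E F(p_1,\dots,p_n,\Pi)\,d\pi^{\otimes n}.
\]
For real $k$ we have $\E e^{iI_1(k)}=\exp\int(e^{ik}-1-ik)\,d\pi$. For $k,k'$ with values in a Hilbert space,
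\begin{gather}
\E|I_1(k)|^2=\int|k|^2d\pi,\qquad\E|I_1(k)|^4\le3\Big(\int|k|^2d\pi\Big)^2+\int|k|^4d\pi,\label{iso}\\
\big(I_1(k),I_1(k')\big)=\sum_{p\in\Pi}\big(k(p),k'(p)\big)+I_2\big((k(p),k'(p'))\big).\label{product}
\end{gather}
Here $I_2$ is the compensated integral over pairs of distinct points, and $\E I_2(k)^2\le2\iint k^2\,d\pi\,d\pi$.

Let $k_t$ be Lipschitz in $t\in[\frac12,1]$, with $|k_t|\le k^0$ and $|\partial_tk_t|\le k^1$. From $\sup_tX_t^2\le2\int X_t^2\,dt+2\int|X_t\,\partial_tX_t|\,dt$ we get, for $j=1,2$,
\begin{equation}\label{max}
\E\sup_t|I_j(k_t)|^2\lesssim\|k^0\|_{L^2(\pi^{\otimes j})}\big(\|k^0\|_{L^2(\pi^{\otimes j})}+\|k^1\|_{L^2(\pi^{\otimes j})}\big).
\end{equation}

For independent centred variables $X_i$ in a separable Banach space, the Fuk--Nagaev inequality of Einmahl and Li \cite{EL} reads
\[
\P\Big(\Big|\sum X_i\Big|\ge2\E\Big|\sum X_i\Big|+x\Big)\le e^{-x^2/(3v)}+Cx^{-4}\sum\E|X_i|^4,\qquad v=\sup_{|\phi|\le1}\sum\E\phi(X_i)^2 .
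\]
By convexity, the functionals $\phi$ may be restricted to a norming set. For bounded $k$, write $I_1(k)$ as a sum of $n$ independent integrals with intensity $\pi/n$, and let $n\to\infty$. This gives
\begin{equation}\label{FN}
\P\big(|I_1(k)|\ge2\E|I_1(k)|+x\big)\le e^{-x^2/(3v)}+Cx^{-4}\int|k|^4d\pi,\qquad v=\sup_{|\phi|\le1}\int\phi(k)^2d\pi .
\end{equation}
In the same way, for real $k$, the Berry--Esseen theorem holds for $I_1(k)$ with error $C\int|k|^3d\pi\,(\int k^2d\pi)^{-3/2}$.

Finally, let $A_k\subset A_k'$ be events, with the $A'_k$ independent. Since $\P(A_j\cap A_k)\le\P(A'_j)\P(A'_k)$ for $j\ne k$, the Kochen--Stone lemma \cite{KS} yields
\begin{equation}\label{KS}
\sum_k\P(A_k')=\infty\ \text{ and }\ \P(A_k)\ge c\,\P(A_k')\text{ for large }k\quad\Longrightarrow\quad\P(A_k\text{ infinitely often})\ge c^2 .
\end{equation}

\end{document}
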